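\documentclass[10pt, reqno]{amsart}
\usepackage{amssymb}
\usepackage{amsthm}

\DeclareMathOperator{\sgn}{sgn}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{exmp}[theorem]{Example}
\newtheorem{rem}[theorem]{Remark}

\numberwithin{equation}{section}

\begin{document}

\title{The onset of the physical vacuum}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\section*{Abstract}

We consider a one-dimensional isentropic gas next to a vacuum,
$$\rho_t+(\rho u)_x=0,\qquad (\rho u)_t+(\rho u^2+A\rho^\gamma)_x=0,$$
whose sound speed initially behaves like $c^2\sim|x|^\alpha$. Jang and Masmoudi conjectured that such a boundary turns into a physical vacuum, where $c^2$ vanishes linearly, either at once or after a waiting time. For all $\gamma>1$ and $0<\alpha<2$, with smooth initial velocity, we prove that every entropy solution makes this transition at once. For $\alpha=2$ and $|u_x|<\frac{2}{\gamma-1}|c_x|$ at the boundary, we compute a time $T$ and a coefficient $B$ from the data. If $B>0$, every solution that stays regular near the boundary before time $T$ makes the transition at time $T$. If $B<0$, no solution stays regular that long. No self-similarity is assumed. The proof applies Preston's weighted energies for the whip in the hodograph plane.

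\tableofcontents

\section{Introduction and background}

\subsection{Introduction}

This paper is about how the edge of a gas begins to accelerate. The gas obeys the isentropic Euler equations
\begin{equation}\label{euler}
\rho_t+(\rho u)_x=0,\qquad (\rho u)_t+(\rho u^2+p)_x=0,\qquad p=A\rho^\gamma,
\end{equation}
with $A>0$ and $\gamma>1$, and there is a vacuum in $x>b(t)$. Let $c=\sqrt{p'(\rho)}$ be the sound speed. The boundary is a \emph{physical vacuum} if
\begin{equation}\label{pv}
-\infty<\partial_x(c^2)<0\quad\text{at }x=b(t),
\end{equation}
so that the pressure gives it a finite nonzero acceleration.

Suppose instead that initially $c^2\sim|x|^\alpha$ with $\alpha\ne1$. Jang and Masmoudi~\cite{JM2} conjectured that for $\alpha=2$ the boundary waits for some time and then moves off satisfying \eqref{pv}, and that for other exponents the change to \eqref{pv} may be instantaneous. See also Liu and Yang~\cite{LY2}, and the accounts of the problem in \cite{JLM1,JLM2}. If $\alpha\ge2$ the sound speed is Lipschitz and the boundary does not accelerate at first, so the second question concerns $0<\alpha<2$. To our knowledge, both transitions have so far been established only for self-similar or explicit solutions.

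We use the notation
\begin{equation}\label{notation}
\theta=\frac{\gamma-1}{2},\qquad k=\frac{1+\theta}{2\theta}>\frac12,\qquad r=\frac c\theta,\qquad e(\rho)=\frac{p(\rho)}{\gamma-1}.
\end{equation}
The data $\rho_0\ge0$ and $u_0$ are bounded and measurable, and $\rho_0=0$ for $x>0$. An \emph{entropy solution} is a bounded pair $(\rho,u)$ with $\rho\ge 0$ that satisfies \eqref{euler} and
\begin{equation}\label{energyineq}
\big(\tfrac12\rho u^2+e\big)_t+\big((\tfrac12\rho u^2+e+p)u\big)_x\le0
\end{equation}
in the sense of distributions, with the initial data included in both weak formulations. We identify two solutions if $(\rho,\rho u)$ agree almost everywhere. For every $\gamma>1$ and all such data, an entropy solution exists for all time \cite{DP2,LPT,LPS}.

Just to the left of $x=0$ we parametrize the data by $r$: the initial state at $x=-Y(r)$ has sound speed $\theta r$ and velocity $U(r)$. We write $f=O_*(r^a)$ if $f$ is smooth for small $r>0$ and $|r^jf^{(j)}(r)|\le C_jr^a$ there for every $j\ge0$. We assume one of
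\begin{align}
Y&=Y_0r^{1+n}+O_*(r^{1+n+\delta}), & U&=\kappa r+O_*(r^{1+\delta}),\tag{H1}\label{H1}\\
Y&=Y_0r+Y_1r^{1+n}+O_*(r^{1+n+\delta}), & U&=\kappa r+U_1r^{1+n}+O_*(r^{1+n+\delta}),\tag{H2}\label{H2}
\end{align}
where $Y_0>0$, $0<\delta\le n$, and $|\kappa|<1$. The exponent $n$ need not be an integer, and a Galilean transformation has been used to make $u_0(0)=0$.

If $c_0^2=|x|^\alpha f(x)$ with $0<\alpha<2$, where $f$ and $u_0$ are smooth up to $x=0$ and $f(0)>0$, then \eqref{H1} holds with $n=2/\alpha-1$ and $\kappa=0$. If $c_0$ and $u_0$ are smooth up to $x=0$, with $c_0(0)=0$ and $\theta|u_0'(0)|<|c_0'(0)|$, then \eqref{H2} holds with $n=1$.

\begin{defn}\label{transition}
An entropy solution \emph{makes the transition at time $T\ge0$, with coefficient $B>0$}, if there are $T_1>T$, a function $b\in C^1[0,T_1)$, and a neighborhood of the graph of $b$ in $[0,T_1)\times\mathbb R$ in which the following hold.
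\begin{enumerate}
\item[(i)] We have $\rho>0$ for $x<b(t)$ and $\rho=0$ for $x\ge b(t)$. The functions $u$ and $c$ are continuous in $x\le b(t)$. In $x<b(t)$ they are locally Lipschitz, and smooth except on one characteristic issuing from $(T,0)$.
\item[(ii)] We have $b=0$ on $[0,T]$. For $t>T$ the function $b$ is smooth, $u$ and $c^2$ are smooth up to $x=b(t)$, and there $\partial_x(c^2)=-(\gamma-1)b''(t)<0$.
\item[(iii)] As $t\downarrow T$, we have $b(t)\sim\frac{n}{n+1}B^{-1/n}(t-T)^{1+1/n}$.
\end{enumerate}
\end{defn}

\begin{theorem}\label{theorem1}
Let $\gamma>1$ and assume \eqref{H1}. Then every entropy solution makes the transition at time $0$, with the coefficient $B$ given by \eqref{B1}. Any two entropy solutions agree near $(t,x)=(0,0)$.
\end{theorem}

A positive waiting time cannot be guaranteed from the data near $x=0$ alone, because a shock formed elsewhere might arrive first. We call an entropy solution \emph{regular before $T$} if, for some $\delta_0>0$, the pair $(\rho,\rho u)$ is continuous on $[0,T)\times(-\delta_0,\delta_0)$ and locally Lipschitz on the part of this set where $\rho>0$. No bound is assumed as $t\uparrow T$.

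\begin{theorem}\label{theorem2}
Let $\gamma>1$ and assume \eqref{H2}. Set
\begin{equation}\label{waitingtime}
T=\frac{Y_0}{\theta(1-\kappa^2)^k}\int_\kappa^1(1-\sigma^2)^{k-1}\,d\sigma,
\end{equation}
and let $B$ be the linear function of $(Y_1,U_1)$ given by \eqref{B2}.
\begin{enumerate}
\item[(a)] If $B>0$, every entropy solution that is regular before $T$ makes the transition at time $T$ with coefficient $B$. Any two such solutions agree near $[0,T]\times\{0\}$.
\item[(b)] If $B>0$, the data can be modified outside a neighborhood of $x=0$ so that every entropy solution is regular before $T$.
\item[(c)] If $B<0$, no entropy solution is regular before $T$.
\end{enumerate}
\end{theorem}

For smooth data, $|\kappa|<1$ and $B>0$ are open conditions on the first two derivatives of $(c_0,u_0)$ at the boundary. For a gas at rest they reduce to $c_0''(0)<0$. Example~\ref{global} gives smooth bounded data, such as $c_0=\theta\tanh|x|$ and $u_0=0$, for which no modification is needed.

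Our main tool comes from Preston's work on the whip~\cite{Pr}. The tension of a whip vanishes linearly at its free end, so its wave equation degenerates there. Preston closes the estimates by giving each additional derivative one more power of the degenerate weight, and explains the number of derivatives needed by identifying the equation with a radial wave equation in $\mathbb R^4$. The same degeneracy appears in our problem if we regard the time $t$ as a function of $u$ and $s=r^2/4$:
\begin{equation}\label{whip}
t_{uu}=s\,t_{ss}+\nu\,t_s,\qquad \nu=k+\tfrac12=\frac{\gamma}{\gamma-1}.
\end{equation}
For $\gamma=2$ this is the equation for the angle of a whip with tension $s$. The vacuum plays the part of the free end, and the trace $F(v)=t|_{u=v,\,s=0}$ is the time at which the boundary attains velocity $v$. Thus \eqref{pv} means $F'>0$, and a waiting time is a jump of $F$ at $v=0$.

Section~\ref{basicsection} derives \eqref{whip} and expresses the flow in terms of $F$. In Section~\ref{weightedsection} we use the weighted energies to solve \eqref{whip} with singular data, and in Section~\ref{profilesection} we deduce the expansion of $F$. Section~\ref{boundssection} gives the bounds needed to return to the physical variables. Section~\ref{existencesection} constructs the solution, proves that it is unique, and completes the proofs of both theorems. Section~\ref{remarkssection} describes what remains open. Two longer proofs are deferred to the Appendix.

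\subsection{Background}

Condition \eqref{pv} was singled out by Liu~\cite{Liu}. For data that already satisfy it, local well-posedness is due to Jang and Masmoudi~\cite{JM1} and Coutand and Shkoller~\cite{CS}, who also use degenerate weights; see Ifrim and Tataru~\cite{IT} for the theory in all dimensions. Liu and Yang~\cite{LY1} constructed local solutions with smooth sound speed. Serre~\cite{Se} gave conditions under which such regularity cannot last forever.

For $\gamma=2$, Grundy and Bell~\cite{GB} studied waiting times by formal asymptotics, and Camassa et al.~\cite{CFOPP} found exact dam-break solutions, including a nonsmooth one with a waiting time. Jenssen~\cite{Je} analyzed the self-similar flows arising from exact power-law data, and found among them flows that acquire a physical vacuum instantly. The leading term in Theorem~\ref{theorem1} is a flow of this kind.

The closest work is that of Jang, Liu, and Masmoudi, for $1<\gamma<3$. In \cite{JLM1} they construct self-similar solutions that wait and then move with a physical vacuum. In \cite{JLM2} they construct a finite-codimensional set of data whose solutions follow these profiles up to the waiting time, without continuing them beyond it. They ask there whether smooth bounded data that are not self-similar can make the transition, and how generic this is. Theorem~\ref{theorem2} and Example~\ref{global} show that they can, for an open set of boundary jets. The solutions of \cite{JLM1,JLM2} have $\kappa=1$, at the edge of the range treated here.

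The hodograph method and the Poisson integral are classical \cite{CF,CH}, and Carrier and Greenspan~\cite{CG} used the hodograph plane to follow a shoreline. Commuting with the scaling field is Klainerman's technique~\cite{Kl}. For uniqueness we use the relative energy of Dafermos~\cite{Da} and DiPerna~\cite{DP1}; see \cite{Wi} for a localized version and \cite{GJW} for one that allows vacuum. The usual argument needs a time-integrable lower bound for $u_x$, which can fail at the transition.

\section{The basic equations}\label{basicsection}

\subsection{The hodograph equations}

Let $h=e'(\rho)=c^2/(\gamma-1)=\theta r^2/2$ be the enthalpy. Where $\rho>0$, a Lipschitz pair solves \eqref{euler} exactly when
\begin{equation}\label{eulerh}
u_t+uu_x+h_x=0,\qquad h_t+uh_x+2\theta hu_x=0.
\end{equation}
In terms of $w=u+r$, $z=u-r$, and $\lambda_\pm=u\pm\theta r$, this reads
\begin{equation}\label{riemann}
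w_t+\lambda_+w_x=0,\qquad z_t+\lambda_-z_x=0.
\end{equation}
Exchanging dependent and independent variables gives the linear system
\begin{equation}\label{hodograph}
x_w=\lambda_-t_w,\qquad x_z=\lambda_+t_z,
\end{equation}
or equivalently
\begin{equation}\label{hodographur}
x_u=ut_u-\theta rt_r,\qquad x_r=ut_r-\theta rt_u.
\end{equation}
Eliminating $x$, we get the Euler--Poisson--Darboux equation
\begin{equation}\label{EPD}
t_{uu}=t_{rr}+\frac{2k}{r}\,t_r,\qquad\text{that is,}\qquad t_{wz}=k\,\frac{t_w-t_z}{w-z}.
\end{equation}
The substitution $s=r^2/4$ turns it into \eqref{whip}.

The initial data trace out the curve $\Sigma=\{u=U(r)\}$, which is spacelike for small $r$ because $|\kappa|<1$. Put $Nt=t_u+U'(r)t_r$ on $\Sigma$. If $t=0$ on $\Sigma$, then \eqref{hodographur} gives $dx/dr=-\theta r\,Nt$ along $\Sigma$. So the initial conditions are
\begin{equation}\label{cauchy}
t=0,\qquad Nt=\frac{Y'(r)}{\theta r}\qquad\text{on }\Sigma,
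\end{equation}
together with $x\to0$ as $r\to0$.

\subsection{The Poisson integral}

Let $d\mu=\mu_k(1-\sigma^2)^{k-1}d\sigma$ on $(-1,1)$, with $\mu_k$ chosen to make the total mass one. Given $F$, let $G(v)=\int_0^vF$ and define
\begin{equation}\label{poisson}
t=P[F]:=\int F(v)\,d\mu(\sigma),\qquad x=\int\big[(u-\theta r\sigma)F(v)-G(v)\big]\,d\mu(\sigma).
\end{equation}
Here and below $v=u+r\sigma$ inside such integrals. In this variable
\begin{equation}\label{kernel}
d\mu=\mu_kr^{1-2k}\omega(v)\,dv,\qquad \omega(v)=\big((w-v)(v-z)\big)^{k-1},\qquad z<v<w.
\end{equation}

\begin{lemma}\label{poissonlemma}
Let $F$ have bounded variation on an interval around $0$ and be smooth away from $0$. For $z\le w$ in this interval, the functions \eqref{poisson} are continuous except at the origin, and $|x|\le C(|w|+|z|)$. Where $wz\ne0$ they are smooth functions of $(u,r^2)$ and satisfy \eqref{hodograph}. If in addition $r>0$, then
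\begin{equation}\label{twtz}
t_w=\frac{\mu_k}{2r^{2k}}\int_z^w(v-z)\,\omega\,dF(v),\qquad t_z=\frac{\mu_k}{2r^{2k}}\int_z^w(w-v)\,\omega\,dF(v).
\end{equation}
\end{lemma}

\begin{proof}
Continuity follows from dominated convergence, and the bound on $x$ is immediate. Suppose first that $F$ is smooth. Then $t$ and $x$ are smooth and even in $r$, hence smooth in $(u,r^2)$ by \cite{Wh}. Differentiation under the integral gives \eqref{twtz}. For $\Phi=P[G]$, an integration by parts shows that
$$\Phi_r=\int\sigma G'(v)\,d\mu=\frac r{2k}\int(1-\sigma^2)G''(v)\,d\mu=\frac r{2k}(\Phi_{uu}-\Phi_{rr}).$$
Since $t=\Phi_u$ and $x=u\Phi_u-\Phi-\theta r\Phi_r$, this gives \eqref{hodographur}.

For general $F$ nothing changes where $wz>0$. Near a point with $z<0<w$, split $F$ into a smooth function and a function supported in a compact subset of $(z,w)$. On that subset the kernel \eqref{kernel} is smooth in all variables. So the second part contributes smooth functions, and the identities follow by mollifying it.
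\end{proof}

\section{Weighted Sobolev norms}\label{weightedsection}

\subsection{Motivation}

We must find $F$ so that $P[F]$ satisfies \eqref{cauchy}, and we need pointwise bounds for $F'$ and $F''$ as $v\to0$. The data are singular at the origin, and waves focus as they approach $s=0$, so that the basic energy does not control the trace there. We treat the singularity by splitting the data according to scale. We treat the focusing with the hierarchy of energies in \cite[Section 4]{Pr}, which for \eqref{whip} is exactly conserved.

We write $f\lesssim g$ if $f\le Cg$ for a constant $C$ that may depend on $\gamma$ and on the data, and $f\approx g$ if also $g\lesssim f$.

\subsection{The weighted energies}

If $t$ is a smooth solution of \eqref{whip} in $s\ge0$, then $y=\partial_s^\ell t$ solves the same equation with $\nu+\ell$ in place of $\nu$. Hence
\begin{equation}\label{localenergy}
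\partial_u\big(s^{\nu+\ell-1}y_u^2+s^{\nu+\ell}y_s^2\big)=2\,\partial_s\big(s^{\nu+\ell}y_uy_s\big).
\end{equation}
The flux vanishes at $s=0$. Integrating the case $\ell=0$ over characteristic triangles shows that signals travel with speed $|dr/du|\le1$. For compactly supported data, each of the energies
\begin{equation}\label{energies}
E_\ell[t]=\int_0^\infty\Big(s^{\nu+\ell-1}|\partial_s^\ell t_u|^2+s^{\nu+\ell}|\partial_s^{\ell+1}t|^2\Big)\,ds
\end{equation}
is therefore independent of $u$.

\begin{lemma}\label{sobolev}
Let $m=\lfloor\nu\rfloor$. For $y\in C_c^\infty[0,\infty)$ we have
$$\sup|y|^2\lesssim\int_0^\infty s^\nu|y'|^2\,ds+\int_0^\infty s^{\nu+m}|y^{(m+1)}|^2\,ds.$$
\end{lemma}

\begin{proof}
We have $\sup|y|\le\int_0^\infty|y'|$. Since $\nu-m<1<\nu$, the Cauchy--Schwarz inequality on $(0,1)$ and on $(1,\infty)$ bounds the square of this by a multiple of $\int s^{\nu-m}|y'|^2+\int s^\nu|y'|^2$. To the first integral apply $m$ times Hardy's inequality $\int s^{q-1}g^2\le4q^{-2}\int s^{q+1}|g'|^2$, which holds for $q>0$.
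\end{proof}

\begin{proposition}\label{flat}
Let $|u_*|\le1$, and let $f$ and $g$ be smooth functions of $r$ supported in a closed interval $I\subset[\frac12,2]$. Then there is an $F\in C^\infty(\mathbb R)$ such that $t=P[F]$ satisfies $t=f$ and $t_u=g$ on $u=u_*$. This solution vanishes where $\operatorname{dist}(r,I)>|u-u_*|$, and
\begin{equation}\label{flatbound}
\sup_{v\in\mathbb R}|(v\partial_v)^jF(v)|\le C_j\qquad\text{for all }j\ge0,
\end{equation}
where $C_j$ depends only on $j$, $\gamma$, and bounds for finitely many derivatives of $f$ and $g$.
\end{proposition}

\begin{proof}
By Poisson's formula, $\mathcal J(y)=\int\cos(y\sigma)\,d\mu$ is a constant multiple of $y^{1/2-k}J_{k-1/2}(y)$. Hankel's inversion theorem~\cite{Wa} gives $f(r)=\int_0^\infty\hat f(\xi)\mathcal J(\xi r)\xi^{2k}\,d\xi$ with $\hat f$ bounded and rapidly decreasing, and likewise for $g$. Since $P[e^{i\xi v}]=e^{i\xi u}\mathcal J(\xi r)$, we may take
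$$F(v)=\int_0^\infty\Big(\hat f(\xi)\cos\xi(v-u_*)+\hat g(\xi)\frac{\sin\xi(v-u_*)}{\xi}\Big)\xi^{2k}\,d\xi.$$
The support property follows from \eqref{localenergy}.

Let $S=u\partial_u+r\partial_r$. Then $S^jt=P[(v\partial_v)^jF]$ is again a smooth solution, with trace $(v\partial_v)^jF$ on $s=0$. Its data on $u=u_*$ are supported in $I$, and \eqref{EPD} expresses them through derivatives of $f$ and $g$. Lemma~\ref{sobolev} bounds the square of the trace by the conserved quantity $E_0[S^jt]+E_m[S^jt]$, which proves \eqref{flatbound}.
\end{proof}

\subsection{Singular data}

Because \eqref{flatbound} is uniform in $v$, it can be summed over scales.

\begin{theorem}\label{singular}
Let $U=\kappa r+O_*(r^{1+\delta})$ with $|\kappa|<1$ and $\delta>0$. Let $f=O_*(r^a)$ and $g=O_*(r^{a-1})$ with $a>0$. Then there is a function $F$, which is $O_*(|v|^a)$ on each side of $v=0$, such that $t=P[F]$ satisfies $t=f$ and $Nt=g$ on $\Sigma$ for small $r>0$.
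\end{theorem}

\begin{proof}
We cut the data into pieces on which $r$ is nearly constant, rescale each piece, and transfer it to a line $u=\text{const}$, where Proposition~\ref{flat} applies. The details are in Appendix~\ref{A1}.
\end{proof}

\section{The boundary profile}\label{profilesection}

The leading terms of $F$ come from homogeneous solutions. For $n\ge0$ and $|\zeta|<1$ define
$$\varphi_n(\zeta)=\int_{-\zeta}^1(\zeta+\sigma)^n\,d\mu(\sigma),\qquad W_n=\varphi_n'(\kappa)\varphi_n(-\kappa)+\varphi_n(\kappa)\varphi_n'(-\kappa).$$
With $v_\pm=\max\{\pm v,0\}$ we have $P[v_\pm^n]=r^n\varphi_n(\pm u/r)$ for $|u|<r$, where $v_\pm^0$ means the indicator function of $\pm v>0$. In particular $\varphi_n$ is smooth by Lemma~\ref{poissonlemma}. Both $\varphi_n$ and $\varphi_n'$ are positive, so $W_n>0$.

\begin{proposition}\label{profile}
Under either \eqref{H1} or \eqref{H2} there is an $F$ such that $P[F]$ satisfies \eqref{cauchy} for small $r$, and
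\begin{equation}\label{expansion}
F(v)=\begin{cases}T+Bv^n+O_*(v^{n+\delta}),&v>0,\\ T-J-B_-|v|^n+O_*(|v|^{n+\delta}),&v<0.\end{cases}
\end{equation}
Under \eqref{H1} we have $T=J=0$, $B_->0$, and
\begin{equation}\label{B1}
B=\frac{(n+1)Y_0\,\varphi_n(-\kappa)}{\theta(1-\kappa^2)W_n}>0.
\end{equation}
Under \eqref{H2} we have $J>0$, the number $T$ is given by \eqref{waitingtime}, and
\begin{equation}\label{B2}
B=\frac{(n+1)Y_1\varphi_n(-\kappa)+Y_0U_1\Big(\frac{2(k+n)\kappa}{1-\kappa^2}\varphi_n(-\kappa)-\varphi_n'(-\kappa)\Big)}{\theta(1-\kappa^2)W_n}.
\end{equation}
\end{proposition}

\begin{proof}
Let $t_1=P[Bv_+^n-B_-v_-^n]=r^n\psi(u/r)$, where $\psi(\zeta)=B\varphi_n(\zeta)-B_-\varphi_n(-\zeta)$. Since $W_n\ne0$, we can prescribe $\psi(\kappa)$ and $\psi'(\kappa)$ freely, and then
\begin{equation}\label{cramer}
\begin{split}
W_nB&=\psi'(\kappa)\varphi_n(-\kappa)+\psi(\kappa)\varphi_n'(-\kappa),\\
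W_nB_-&=\psi'(\kappa)\varphi_n(\kappa)-\psi(\kappa)\varphi_n'(\kappa).
\end{split}
\end{equation}
On $\Sigma$, with $\zeta=U/r$, we have $Nt_1=r^{n-1}[(1-\zeta U')\psi'(\zeta)+nU'\psi(\zeta)]$. Thus
\begin{equation}\label{t1data}
\begin{split}
t_1&=\psi(\kappa)r^n+O_*(r^{n+\delta}),\\
Nt_1&=\big[(1-\kappa^2)\psi'(\kappa)+n\kappa\psi(\kappa)\big]r^{n-1}+O_*(r^{n-1+\delta}).
\end{split}
\end{equation}

Under \eqref{H1}, put $t_0=0$ and choose $\psi(\kappa)=0$ and $(1-\kappa^2)\psi'(\kappa)=(n+1)Y_0/\theta$. Then \eqref{cramer} gives \eqref{B1} and $B_->0$.

Under \eqref{H2}, put $J=Y_0/(\theta\mu_k(1-\kappa^2)^k)$. Then \eqref{waitingtime} says that $T=J\varphi_0(-\kappa)$. Let
$$t_0=P[T-Jv_-^0]=T-J\varphi_0(-u/r).$$
On $\Sigma$ we have $Nt_0=J\mu_k(1-\zeta^2)^{k-1}(1-\zeta U')/r$. Inserting $\zeta=\kappa+U_1r^n+O_*(r^{n+\delta})$ and $U'=\kappa+(n+1)U_1r^n+O_*(r^{n+\delta})$, we find
\begin{align*}
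t_0&=\frac{Y_0U_1}{\theta(1-\kappa^2)}\,r^n+O_*(r^{n+\delta}),\\
Nt_0&=\frac{Y_0}{\theta r}-\frac{(2k+n)\kappa Y_0U_1}{\theta(1-\kappa^2)}\,r^{n-1}+O_*(r^{n-1+\delta}).
\end{align*}
We therefore choose
$$\psi(\kappa)=-\frac{Y_0U_1}{\theta(1-\kappa^2)},\qquad (1-\kappa^2)\psi'(\kappa)=\frac{(n+1)Y_1}{\theta}+\frac{2(k+n)\kappa Y_0U_1}{\theta(1-\kappa^2)},$$
and \eqref{cramer} gives \eqref{B2}.

In both cases \eqref{t1data} shows that $t_0+t_1$ satisfies the two conditions \eqref{cauchy} up to errors $O_*(r^{n+\delta})$ and $O_*(r^{n-1+\delta})$. Theorem~\ref{singular} with $a=n+\delta$ removes these errors.
\end{proof}

\begin{rem}
For $\kappa=0$, formula \eqref{B1} becomes
$$B=\frac{(n+1)\sqrt\pi\,\Gamma(k+\frac n2)}{2\theta\,\Gamma(k+\frac12)\,\Gamma(1+\frac n2)}\,Y_0.$$
When $n=1$ the data already satisfy \eqref{pv}, and $1/B=\theta/(2Y_0)$ is indeed the initial acceleration $-h_x$.
\end{rem}

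\section{Bounds for the hodograph map}\label{boundssection}

From now on $F$ is the function of Proposition~\ref{profile}, and $\Psi=(t,x)$ is given by \eqref{poisson}. Near the origin $\Sigma$ is the graph of a decreasing function $z=z_\Sigma(w)$ with $-z_\Sigma(w)\approx w$. For small $w_1>0$ we work in
$$\Omega=\{(w,z):0<w\le w_1,\ z_\Sigma(w)\le z\le w\}.$$
By \eqref{hodograph} the Jacobian of $\Psi$ is $2\theta r\,t_wt_z$. The first lemma shows that it does not vanish in the gas.

\begin{lemma}\label{lowerbounds}
If $B>0$ and $w_1$ is small, then on $\Omega\setminus\{z=0\}$ we have
\begin{equation}\label{lower}
t_w\gtrsim w^{n-1},\qquad t_z\gtrsim w^{n-1}.
\end{equation}
If $0<T'<T$, then where $t\le T'$ we have $z<0$ and $t_w,t_z\gtrsim1/w$, with a constant depending on $T'$.
\end{lemma}

\begin{proof}
For small $v>0$ we have $F'(v)\approx v^{n-1}$. If $z>0$, then $t_w=\int\frac{1+\sigma}2F'(v)\,d\mu$ and $t_z=\int\frac{1-\sigma}2F'(v)\,d\mu$. The range $0\le\sigma\le\frac12$, on which $v\approx w$, already gives \eqref{lower}.

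If $z<0$, then $r\approx w$, and we use \eqref{twtz}. The interval $(0,w)$ contributes at least as much as $[\frac w3,\frac{2w}3]$, which is $\gtrsim w^{n-1}$. It remains to check that $(z,0]$ contributes a nonnegative amount. Under \eqref{H1} this holds because $B_->0$. Under \eqref{H2} the measure $dF$ has an atom of mass $J$ at $0$. Since $w-v\approx w$ and $|F'|\lesssim|v|^{n-1}$ on $(z,0)$, we get
\begin{equation}\label{atom}
\begin{split}
\int_{(z,0]}(v-z)\,\omega\,dF&\ge w^{k-1}|z|^k\big(J-C|z|^n\big),\\
\int_{(z,0]}(w-v)\,\omega\,dF&\ge w^k|z|^{k-1}\big(J-C|z|^n\big).
\end{split}
\end{equation}
For small $w_1$ we have $J-C|z|^n\ge J/2$, and \eqref{lower} follows.

Finally, $F$ is bounded and exceeds $T$ for $v>0$, so $T-t\le C\mu(\{v<0\})$. Hence $t\le T'$ forces $-z\gtrsim w$, and \eqref{atom} gives the last claim.
\end{proof}

The second lemma limits the rate of compression after time $T$. Here the value of the constant matters for uniqueness.

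\begin{lemma}\label{onesided}
Let $B>0$ and $n'=2kn/(2k+1)$. If $w_1$ is small, then at all points of $\Omega\setminus\{z=0\}$ where $t>T$ we have
\begin{equation}\label{onesidedeq}
\frac1{t_w}-\frac1{t_z}\le\frac{2r}{n'(t-T)}.
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{expansion}, for small $v>0$ we have $vF'(v)\ge n'(F(v)-T)$, and $v^{k+1/2}F'(v)$ is increasing because $n+k-\frac12>0$. For small $v<0$ we have $F(v)<T$.

If $z<0$, we discard the nonnegative contribution of $(z,0]$ to \eqref{twtz} and obtain
$$2rt_w\ge\int_{v>0}vF'(v)\,d\mu\ge n'\int_{v>0}(F(v)-T)\,d\mu\ge n'(t-T).$$
Since $t_z>0$, this proves \eqref{onesidedeq}.

If $0<z<w$, put $v_0=\sqrt{wz}$. By \eqref{twtz},
$$\sqrt w\,t_w-\sqrt z\,t_z=\frac{\mu_k(\sqrt w+\sqrt z)}{2r^{2k}}\int_z^w(v-v_0)\,\omega\,F'(v)\,dv.$$
The substitution $v\mapsto v_0^2/v$ changes the sign of $\int_z^w(v-v_0)\,\omega\,v^{-k-1/2}\,dv$, so this integral is zero. As $v^{k+1/2}F'$ is increasing, it follows that $\sqrt w\,t_w\ge\sqrt z\,t_z$. Therefore
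$$\Big(\frac1{t_w}-\frac1{t_z}\Big)(wt_w+zt_z)=w-z-\frac{wt_w^2-zt_z^2}{t_wt_z}\le2r.$$
On the other hand $wt_w+zt_z=\int vF'(v)\,d\mu\ge n'(t-T)$, which proves \eqref{onesidedeq}. If $z=w$, both sides vanish.
\end{proof}

\section{Local existence and uniqueness}\label{existencesection}

\subsection{Construction of the solution}

Assume $B>0$. Define $b(t)=0$ for $t\le T$, and $b(F(v))=vF(v)-G(v)$ for $0<v\le w_1$. Then $b$ is $C^1$, and
\begin{equation}\label{bprime}
b'(F(v))=v,\qquad b''(F(v))=\frac1{F'(v)}.
\end{equation}

\begin{proposition}\label{construction}
Let $B>0$ and let $w_1$ be small. Then $\Psi$ maps $\Omega$ bijectively onto $D\setminus([0,T]\times\{0\})$, where
$$D=\{0\le t\le F(w_1),\ X_1(t)\le x\le b(t)\}$$
and $X_1$ is continuous, with $X_1<b$ for $t<F(w_1)$. The inverse of $\Psi$, extended by $w=z=0$ on $[0,T]\times\{0\}$, defines a solution $(\bar u,\bar h)$ of \eqref{eulerh} in $D$. It takes the given initial data and has the properties in Definition~\ref{transition}. Where $r>0$ and $z\ne0$, its Riemann invariants satisfy
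\begin{equation}\label{gradients}
\bar w_x=-\frac1{2\theta r\,t_w},\qquad \bar z_x=\frac1{2\theta r\,t_z}.
\end{equation}
For each $0<T'<T$ it is Lipschitz on $D\cap\{t\le T'\}$.
\end{proposition}

\begin{proof}
For fixed $w$, Lemma~\ref{lowerbounds} shows that $t(w,\cdot)$ increases strictly and continuously from $0$ to $F(w)$. Let $z=Z(w,t)$ be its inverse, and let $X(w,t)=x(w,Z(w,t))$. Since $|Z|+|X|\lesssim w$, both functions extend continuously by zero to $w=0$. They are then defined on the compact set
$$\mathcal K=\{0\le w\le w_1,\ 0\le t\le F(w)\},\qquad F(0):=T.$$
Where $Z\ne0$, equations \eqref{hodograph} give
\begin{equation}\label{XZ}
Z_t=\frac1{t_z},\qquad Z_w=-\frac{t_w}{t_z},\qquad X_t=\lambda_+,\qquad X_w=-2\theta r\,t_w.
\end{equation}
The functions $t(w,0)=\int F(\frac{1+\sigma}2w)\,d\mu$ and $x(w,0)$ are smooth for $w>0$, and the first has positive derivative. So $\{z=0\}$ is mapped to a smooth curve issuing from $(T,0)$, and for each $t$ there is at most one $w>0$ with $Z=0$. Hence $X(\cdot,t)$ is strictly decreasing. It follows that $(w,t)\mapsto(t,X(w,t))$ is a homeomorphism of $\mathcal K$ onto $D$, with $X_1=X(w_1,\cdot)$.

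Equations \eqref{XZ} now give \eqref{gradients} and \eqref{riemann} off the curve $\bar z=0$. By \eqref{lower} the derivatives are locally bounded on both sides of this curve, so the solution is locally Lipschitz in $x<b(t)$. The last claim of Lemma~\ref{lowerbounds} gives the Lipschitz bound for $t\le T'$. The initial data are attained by \eqref{cauchy}.

Near a point $u=v>0$, $r=0$, the map $\Psi$ is smooth in $(u,h)$. By \eqref{hodographur} we have $x_u=ut_u-2\theta ht_h$ and $x_h=ut_h-t_u$, so at $h=0$
$$\frac{\partial(t,x)}{\partial(u,h)}=-F'(v)^2\ne0.$$
Thus $\bar u$ and $\bar h$ are smooth up to $x=b(t)$, and there $\bar h_x=-1/F'(v)=-b''(t)$. Property (iii) follows from \eqref{bprime} and \eqref{expansion}.
\end{proof}

\subsection{Uniqueness before the transition}

The next lemma holds for either sign of $B$.

\begin{lemma}\label{before}
Assume \eqref{H2}, let $(\rho,u)$ be regular before $T$, and let $w_1$ be small. Let $\Delta=\Omega\cap\{w\le w_*,\ z\le z_*\}$, where $(w_*,z_*)\in\Omega$ and $z_*<0$. If $0\le t<T$ on $\Delta$, then for each $(w,z)\in\Delta$ the Riemann invariants of $(\rho,u)$ at $\Psi(w,z)$ are $(w,z)$.
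\end{lemma}

\begin{proof}
For small $w_1$ we have $|x|<\delta_0$ on $\Omega$. Let $(w^\sharp,z^\sharp)$ be the Riemann invariants of $(\rho,u)$ composed with $\Psi$. On the compact set $\Delta$ we have $r>0$, and the height $H=u-U(r)$ above $\Sigma$ has positive derivatives in $w$ and $z$. The claim holds where $H=0$. By continuity there is a largest $H_0\le\max_\Delta H$ such that it holds for $H\le H_0$.

For some $H_1>H_0$ the density is still positive on $\Psi(\Delta\cap\{H\le H_1\})$. Near this set the solution is Lipschitz, and each invariant is constant along its own characteristics. Comparing their speeds with \eqref{hodograph} gives, almost everywhere on each coordinate segment,
$$|\partial_z(w^\sharp-w)|,\ |\partial_w(z^\sharp-z)|\le C\big(|w^\sharp-w|+|z^\sharp-z|\big).$$
We integrate from $\Sigma$ and apply Gronwall's inequality in $H$. This proves the claim for $H\le H_1$, so $H_0=\max_\Delta H$.
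\end{proof}

\subsection{Uniqueness after the transition}

We compare an entropy solution with a pair $(\hat u,\hat h)$ that need not solve any equation, and in which $\hat h$ may be negative. Let $\hat\rho$ and $\hat p$ be the density and pressure with enthalpy $\max\{\hat h,0\}$, so that $d\hat p/d\hat h=\hat\rho$. Define
\begin{align}
\eta&=\tfrac12\rho(u-\hat u)^2+e(\rho)-\hat h\rho+\hat p\ge0,\label{eta}\\
\mathcal R&=-\big[\rho(u-\hat u)^2+p-\hat p\big]\hat u_x-\rho(u-\hat u)(\hat u_t+\hat u\hat u_x+\hat h_x)-(\rho-\hat\rho)(\hat h_t+\hat u\hat h_x).\label{remainder}
\end{align}
A negative $\hat h$ penalizes mass in the vacuum, as in the functional used by Rein~\cite{Re} for gaseous stars.

\begin{lemma}\label{relative}
Let $(\rho,u)$ be an entropy solution, and let $x=\ell(t)$ be a line of speed $K$. On a compact time interval, let $\hat u$ and $\hat h$ be locally Lipschitz in $x\ge\ell(t)$, with $\hat h\ge0$ near the line and $\hat h\le0$ for large $x$. Suppose $K$ exceeds a constant that depends only on $\gamma$, $A$, and bounds for $\rho$, $u$, $\hat u$, $\hat h$ near the line. Then $\mathcal E(t)=\int_{\ell(t)}^\infty\eta\,dx$ satisfies
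\begin{equation}\label{relineq}
\mathcal E(t'')\le\mathcal E(t')+\int_{t'}^{t''}\!\!\int_{\ell(t)}^\infty\mathcal R\,dx\,dt
\end{equation}
for almost all $t'<t''$. If the interval starts at $0$, we may also take $t'=0$. Wherever $\hat h\ge0$ and $(\hat u,\hat h)$ solves \eqref{eulerh}, we have
\begin{equation}\label{Rbound}
\mathcal R\le4k\theta\,(-\hat u_x)_+\,\eta.
\end{equation}
\end{lemma}

\begin{proof}
Add to \eqref{energyineq} the momentum equation multiplied by $-\hat u$ and the mass equation multiplied by $\frac12\hat u^2-\hat h$. Together with the chain rule for $\hat p$, this gives
$$\eta_t+q_x\le\mathcal R,\qquad q=u\eta+(u-\hat u)(p-\hat p).$$
The mass equation shows that $\rho=0$ for $x>t\sup|u|$, so $\eta$ and $q$ vanish for large $x$.

Near the line we have $|q|\le C\eta$. Indeed, if $0<\frac12\hat\rho\le\rho\le2\hat\rho$, then $e(\rho)-\hat h\rho+\hat p\gtrsim\hat\rho^{\gamma-2}(\rho-\hat\rho)^2$, and so $|u-\hat u||p-\hat p|\lesssim\hat\rho^{\,\theta}\eta$. In all other cases $\eta\gtrsim p+\hat p$. Testing with Lipschitz approximations to the indicator function of the region gives \eqref{relineq} when $K\ge C$.

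If \eqref{eulerh} holds and $\hat h\ge 0$, then $\mathcal R=-\hat u_x[\rho(u-\hat u)^2+2\theta(e(\rho)-\hat h\rho+\hat p)]$. This gives \eqref{Rbound}, since $\max\{2,2\theta\}\le2+2\theta=4k\theta$.
\end{proof}

Below we regard the solution of Proposition~\ref{construction} as extended by vacuum to $x>b(t)$.

\begin{theorem}\label{uniqueness}
Let $B>0$, and let $(\rho,u)$ be an entropy solution. If $T>0$, assume that it agrees with the solution of Proposition~\ref{construction} for $t<T$ and $x\ge X_1(t)$. Then the two agree in a neighborhood of $(T,0)$.
\end{theorem}

\begin{proof}
By Lemma~\ref{onesided}, the relative energy grows at most like $(t-T)^{(2k+1)/n}$. Comparison with a truncated solution shows that it vanishes as $t\downarrow T$ at the higher rate $(t-T)^{1+(2k+2)/n}$. Hence it is zero. The details are in Appendix~\ref{A2}.
\end{proof}

\subsection{Proofs of the main theorems}

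\begin{proof}[Proof of Theorem \ref{theorem1}]
By Proposition~\ref{profile} we have $T=0$ and $B>0$. The result follows from Proposition~\ref{construction} and Theorem~\ref{uniqueness}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theorem2}]
(a) A point $(w_*,z_*)\in\Omega$ with $t<T$ has $z_*<0$, and $0\le t<T$ on the corresponding set $\Delta$ by Lemma~\ref{lowerbounds}. So Lemma~\ref{before} shows that the entropy solution agrees with the constructed one for $t<T$ and $X_1(t)\le x<0$. In particular the mass flux $\rho u$ tends to zero as $x\uparrow0$. Conservation of mass then gives $\rho=0$ for $x>0$ and $t<T$, and Theorem~\ref{uniqueness} applies.

(b) Replace the data on $x\le X_1(0)$ by their value at $X_1(0)$. For $t\le T$ we continue the constructed solution to the left of $X_1$ as a simple wave: we set $w=w_1$ and $z=Z(w_1,t_*)$ on the half-line
$$x=X_1(t_*)+\lambda_-\big(w_1,Z(w_1,t_*)\big)(t-t_*),\qquad t\ge t_*.$$
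Since $Z_t>0$ and $\partial_z\lambda_->0$, we have $\partial x/\partial t_*\ge\lambda_+-\lambda_->0$, so these lines do not cross. To the left of the first line we use the constant state, and for $x\ge0$ we put $\bar u=\bar h=0$. The result is a Lipschitz solution of \eqref{eulerh} on $[0,T']\times\mathbb R$ for each $T'<T$. By Lemma~\ref{relative} and Gronwall's inequality, every entropy solution equals it for $t<T$.

(c) If $B<0$, then $F(v)<T$ for all small $v\ne0$, so $t<T$ on $\Omega$. On $\Sigma$, conditions \eqref{cauchy} give $t_r=-U't_u$ and $t_u>0$, so $t_w$ and $t_z$ are positive there. On the other hand, as $z\uparrow0$ the contribution of $(z,0]$ to $t_w(w_1,z)$ in \eqref{twtz} is $O(|z|^k)$. The remaining part has a negative limit, since $F'<0$ on $(0,w_1]$.

By continuity there is a $z_*<0$ such that the minimum of $\min\{t_w,t_z\}$ over $\Delta=\Omega\cap\{z\le z_*\}$ is exactly zero. Since $t_z\ge0$ on $\Delta$, we have $t\ge0$ there. If some entropy solution were regular before $T$, Lemma~\ref{before} would give $\Psi|_\Delta$ a locally Lipschitz inverse. But at a point of $\Delta\setminus\Sigma$ one of the vectors $\Psi_w=t_w(1,\lambda_-)$ and $\Psi_z=t_z(1,\lambda_+)$ vanishes, which is a contradiction.
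\end{proof}

\begin{exmp}\label{global}
Let $u_0=0$, and suppose the data on all of $x<0$ are given by $Y(r)=\sum_{j\ge0}a_jr^{j+1}$. Assume that $a_0>0$ and $a_j\ge0$, that the radius of convergence $R$ is finite and positive, and that $Y(r)\to\infty$ as $r\uparrow R$. This includes $c_0=\theta\tanh|x|$ and $c_0=\theta(1-e^x)$. Then \eqref{H2} holds with $B>0$, where $n$ is the least $j\ge1$ with $a_j>0$. Term by term, \eqref{cauchy} is solved for $0<r<R$ by
$$F(v)=\sgn(v)\sum_{j\ge0}\frac{(j+1)a_j}{2\theta\varphi_j'(0)}\,|v|^j.$$
The series converges for $|v|<R$, since $\varphi_j'(0)\approx j^{1-k}$ for large $j$.

Here $dF\ge0$ and $F'\gtrsim|v|^{n-1}$, so the proofs of Lemma~\ref{lowerbounds} and Proposition~\ref{construction} work for every $w_1<R$. The curve $X_1$ starts at $-Y(w_1)$, has speed at most $(1+\theta)R$, and meets $b\ge0$ at time $F(w_1)$. Hence the regions $D$ exhaust $\{t\ge0,\ x\le b(t)\}$ as $w_1\uparrow R$.

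We obtain a global solution without shocks. Its boundary rests until
$$T=\frac{a_0\sqrt\pi\,\Gamma(k)}{2\theta\,\Gamma(k+\frac12)}$$
and is a physical vacuum ever after. As in the proof of (b), every entropy solution with these data is regular before $T$.
\end{exmp}

\section{General remarks and open problems}\label{remarkssection}

We have not treated $|\kappa|\ge1$, where the initial curve is no longer uniformly spacelike. For $\alpha<2$ this does not occur with a smooth initial velocity, but for $\alpha=2$ it does. In particular, the continuation of the solutions of \cite{JLM2}, which have $\kappa=1$, remains open. It would require a version of Theorem~\ref{singular} for curves tangent to a characteristic at the origin.

When $B=0$, later terms of the expansion should decide the outcome. The extreme case is a sound speed that is exactly linear near the boundary, as in the example of \cite{CFOPP}.

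Finally, we relied on the linearity of \eqref{hodograph}, which is lost under damping or spherical symmetry. For $\alpha<2$ the additional terms are of lower order under the scaling of the problem. Since the energies of \cite{Pr} were designed for a nonlinear equation, one may hope to extend Theorem~\ref{theorem1} to these settings.

\appendix

\section{Longer proofs}

\subsection{Proof of Theorem \ref{singular}}\label{A1}

Multiply $f$, $g$, and $U-\kappa r$ by a cutoff at a sufficiently small scale. We may then assume that all three are smooth on $(0,\infty)$ and vanish for $r\ge\frac12$, and that $|U'|\le\kappa_1<1$ everywhere. Put
$$d_0=\frac{1-\kappa_1}{2},\qquad d=\frac{(1-\kappa_1)^2}{10}.$$
Choose $\chi\in C_c^\infty(1-d,1+d)$ and a geometric sequence $L_i\downarrow0$, with $L_0=1$, such that $\sum_i\chi(r/L_i)=1$ for $0<r\le\frac12$. The functions
$$U_i(r)=\frac{U(L_ir)}{L_i},\qquad f_i(r)=L_i^{-a}\chi(r)f(L_ir),\qquad g_i(r)=L_i^{1-a}\chi(r)g(L_ir)$$
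are bounded in every $C^j[\frac12,2]$, uniformly in $i$. We first solve the problem with data $(f_i,g_i)$ on $\Sigma_i=\{u=U_i(r)\}$.

Along $\Sigma_i$ the function $w$ increases and $z$ decreases, at rates between $1-\kappa_1$ and $1+\kappa_1$. Let $Q$ be the rectangle in the $(w,z)$ plane spanned by the arc $\frac12\le r\le2$. On $Q$ we have $r\ge\frac12$, so the coefficients of \eqref{EPD} are smooth. The data determine $t_w$ and $t_z$ on the arc, because $1-(U_i')^2\ge1-\kappa_1^2$.

Successive approximation along characteristics \cite[Chapter V]{CH} gives a unique smooth solution $t^\flat$ on $Q$, with all derivatives bounded uniformly in $i$. Its value at a point depends only on the part of $\Sigma_i$ between the two characteristics through that point.

Let $u_*=U_i(1)$, so that $|u_*|\le\kappa_1$. The diamond $\Diamond=\{|u-u_*|+|r-1|\le d_0\}$ lies in $Q$. If $2d\le|r-1|\le d_0$, both characteristics through $(u_*,r)$ meet $\Sigma_i$ on the same side of the support of the data. So the Cauchy data of $t^\flat$ on $\Diamond\cap\{u=u_*\}$ are supported in $|r-1|\le2d$. Extend them by zero, and let $F_i$ be given by Proposition~\ref{flat}. By uniqueness, $P[F_i]=t^\flat$ on $\Diamond$.

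The part of $\Sigma_i$ with $|r-1|\le d_0/2$ lies in the interior of $\Diamond$ and contains the support of $(f_i,g_i)$. On the rest of $\Sigma_i$ we have
$$|r-1|-|u-u_*|\ge(1-\kappa_1)\frac{d_0}{2}>2d,$$
so $P[F_i]$ vanishes nearby. Thus $P[F_i]$ has the data $(f_i,g_i)$ on all of $\Sigma_i$.

The bounds \eqref{flatbound} hold uniformly in $i$. Moreover $F_i(v)=0$ for $|v|\le d_0$, since then $|v-u_*|<1-2d$. Now set
$$F(v)=\sum_iL_i^aF_i(v/L_i).$$
Only terms with $L_i\le|v|/d_0$ contribute, so
$$\sum_iL_i^a\big|(v\partial_v)^j[F_i(v/L_i)]\big|\le C_j\sum_{L_i\le|v|/d_0}L_i^a\le C_j'|v|^a.$$
Hence $F=O_*(|v|^a)$. The series for $F'$ is dominated by a multiple of $|v|^{a-1}$, which is integrable against the kernels in \eqref{twtz} when $z<0<w$. So $P[F]$ and its first derivatives on $\Sigma$ may be computed term by term. This gives $t=\sum_i\chi(r/L_i)f=f$, and likewise $Nt=g$. \qed

\subsection{Proof of Theorem \ref{uniqueness}}\label{A2}

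Let $x_0=\frac12X_1(T)<0$ and $\ell(t)=x_0+K(t-T)$, with $K$ large enough for Lemma~\ref{relative}. Fix $\tau_0>0$ so small that $X_1(t)<\ell(t)<\frac12x_0$ for $T\le t\le T+\tau_0$. Let $\varepsilon>0$ be small. All constants below are independent of $\varepsilon$. Put
$$\tau=t\big|_{w=\varepsilon,\,z=0}-T\approx\varepsilon^n,\qquad L=\varepsilon\tau\approx\varepsilon^{n+1}.$$
Note that $\rho$ and $p$ are constant multiples of $r^{2k-1}$ and $r^{2k+1}$.

\emph{Step 1: the constructed solution for $T\le t\le T+\tau$.} Since $T+\tau<F(\varepsilon)$, on the boundary we have $\bar w=b'(t)<\varepsilon$, and so $0\le b(t)\le L$. The characteristic $\bar w=2\varepsilon$ has speed $O(\varepsilon)$ and reaches the boundary at time $F(2\varepsilon)=T+O(\varepsilon^n)$. Hence the interval $\{x\le b(t):\bar w\le2\varepsilon\}$ has length $\lesssim L$.

Where $\bar w\ge\varepsilon$, the monotonicity of $t(w,z)$ forces $\bar z\le0$, and so $\bar r\ge\bar w/2$. By \eqref{gradients}, \eqref{lower}, and \eqref{riemann}, we have there
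\begin{equation}\label{outer}
|\bar w_x|+|\bar z_x|\lesssim\bar w^{-n},\qquad|\bar w_t|+|\bar z_t|\lesssim\bar w^{1-n}.
\end{equation}

\emph{Step 2: comparison with a truncation.} Let $0\le\chi\le1$ be smooth, with $\chi=0$ on $(-\infty,1]$ and $\chi=1$ on $[2,\infty)$. For $t\le T+\tau$ put
$$(\tilde u,\tilde h)=\chi(\bar w/\varepsilon)\,(\bar u,\bar h)\quad\text{for }x\le b(t),\qquad(\tilde u,\tilde h)=0\quad\text{for }x>b(t).$$
This pair is Lipschitz by \eqref{outer}, which also holds for $t<T$. Let $\tilde\eta$, $\tilde{\mathcal R}$, and $\tilde{\mathcal E}$ be the corresponding quantities in Lemma~\ref{relative}.

Where $\bar w\le2\varepsilon$ or $x>b(t)$, we have $|\tilde u|\lesssim\varepsilon$ and $0\le\tilde h\lesssim\varepsilon^2$. Young's inequality gives $\varepsilon^2\rho\le\beta e(\rho)+C_\beta\varepsilon^{2k+1}$ for every $\beta>0$. So in this region
\begin{equation}\label{young}
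\rho u^2+e(\rho)+\varepsilon^2\rho\lesssim\tilde\eta+\varepsilon^{2k+1}.
\end{equation}

We now estimate $\tilde{\mathcal R}$. It vanishes where $\bar w<\varepsilon$ or $x>b(t)$. Where $\bar w>2\varepsilon$, \eqref{Rbound} and \eqref{outer} give $\tilde{\mathcal R}\lesssim\varepsilon^{-n}\tilde\eta$. In between, \eqref{outer} gives
$$|\tilde u_x|\lesssim\varepsilon^{-n},\qquad|\tilde u_t|+|\tilde h_x|\lesssim\varepsilon^{1-n},\qquad|\tilde h_t|\lesssim\varepsilon^{2-n},$$
so that $|\tilde{\mathcal R}|\lesssim\varepsilon^{-n}(\tilde\eta+\varepsilon^{2k+1})$ by \eqref{remainder} and \eqref{young}.

We may start \eqref{relineq} at $t'=T$, with $\tilde{\mathcal E}(T)$ computed from the constructed solution. For $T=0$ this is part of the lemma, and for $T>0$ it follows from the hypothesis by letting $t'\uparrow T$. At that time $\tilde\eta$ is $O(\varepsilon^{2k+1})$ and is supported where $\bar w\le2\varepsilon$, so $\tilde{\mathcal E}(T)\lesssim\varepsilon^{2k+1}L$. Since $\varepsilon^{-n}\tau\lesssim1$, Gronwall's inequality yields
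\begin{equation}\label{tildebound}
\tilde{\mathcal E}(t)\lesssim\varepsilon^{2k+1}L\qquad\text{for almost all }t\in[T,T+\tau].
\end{equation}

We also need to control the mass that may have run ahead of the boundary. The moment $I(t)=\int\rho\,(x-L)_+^2\,dx$ vanishes at $t=T$. Since $\tilde u=0$ for $x>L$, the mass equation gives
$$I'=2\int\rho u\,(x-L)_+\,dx\le2\sqrt{2I\tilde{\mathcal E}}.$$
Therefore
\begin{equation}\label{moment}
I(t)\lesssim\tau^2\varepsilon^{2k+1}L\qquad\text{on }[T,T+\tau].
\end{equation}

\emph{Step 3: removing the truncation.} For $t>T$, extend the constructed solution to $x>b(t)$ by
$$\bar u=b'(t),\qquad\bar h=-b''(t)\big(x-b(t)\big)<0.$$
The extended pair is locally Lipschitz for $t>T$. Let $\eta$, $\mathcal R$, and $\mathcal E$ refer to it. Take $t'\in[T+\frac\tau2,T+\tau]$ outside the exceptional null sets. By \eqref{bprime} we have $b'(t')\approx\varepsilon$ and $b''(t')\approx\varepsilon^{1-n}$. At time $t'$ there are three regions.
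\begin{itemize}
\item In the gas where $\bar w\ge2\varepsilon$, we have $\eta=\tilde\eta$.
\item The rest of $\{x\le2L\}$ is an interval of length $\lesssim L$, on which $|\bar u|\lesssim\varepsilon$ and $|\bar h|\lesssim\varepsilon^2$. There $\eta\lesssim\tilde\eta+\varepsilon^{2k+1}$ by \eqref{young}.
\item For $x>2L$, we have $\eta\lesssim\tilde\eta+\rho(\varepsilon^2+\varepsilon^{1-n}x)\lesssim\tilde\eta+\tau^{-2}\rho\,(x-L)^2$.
\end{itemize}
With \eqref{tildebound} and \eqref{moment}, these give
\begin{equation}\label{start}
\mathcal E(t')\lesssim\varepsilon^{2k+1}L.
\end{equation}

\emph{Step 4: growth after $t'$.} In the gas, \eqref{gradients} and Lemma~\ref{onesided} give
$$-\bar u_x=\frac1{4\theta r}\Big(\frac1{t_w}-\frac1{t_z}\Big)\le\frac1{2\theta n'(t-T)}.$$
Since $2k/n'=(2k+1)/n$, it follows from \eqref{Rbound} that
\begin{equation}\label{growth}
\mathcal R\le\frac{2k+1}{n(t-T)}\,\eta.
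\end{equation}
For $x>b(t)$, formula \eqref{remainder} reduces to $\mathcal R=(b'''/b'')\rho|\bar h|$, and $\rho|\bar h|\le\eta$. By \eqref{bprime} and \eqref{expansion},
$$(t-T)\frac{b'''}{b''}=-\frac{(F-T)F''}{(F')^2}\to\frac{1-n}{n}\qquad\text{as }t\downarrow T.$$
So \eqref{growth} holds there too, provided $\tau_0$ was chosen small enough.

Gronwall's inequality and \eqref{start} now give, for almost all $t\in[T+\tau,T+\tau_0]$,
$$\mathcal E(t)\le\mathcal E(t')\Big(\frac{t-T}{t'-T}\Big)^{(2k+1)/n}\lesssim\varepsilon^{2k+1}L\cdot\varepsilon^{-(2k+1)}\approx\varepsilon^{n+1}.$$
The left side does not depend on $\varepsilon$. Letting $\varepsilon\to0$ along a sequence, we find $\eta=0$ almost everywhere for $T<t<T+\tau_0$ and $x>\ell(t)$. By \eqref{eta}, the two solutions have the same density and momentum there. \qed

\end{document}
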